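# Bargmann–Fock sheaves by a transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Leung and Li showed that the Bargmann–Fock sheaf of a real analytic Kähler manifold is a module over its analytic deformation quantization. We give a short proof. In suitable coordinates, the equation for a Fedosov flat section is a triangular transport system whose characteristics are straight lines. Convergence on the full required radius then follows from the convexity of a ball. The proof applies to a larger class of functions, and some enlargement is necessary to obtain an algebra. We also derive the description of the action by formal Toeplitz operators.

## 1. Introduction

Let $(X,\omega)$ be a Kähler manifold and let $\alpha=\sum_{k\ge1}\hbar^k\alpha_k$ be a closed formal $(1,1)$-form. These data determine a Fedosov connection and a star product $\star_\alpha$ [2]. A function $f$ corresponds to a flat section $O_f$ of the Weyl bundle.

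**Previous results.** The main theorem of Chan–Leung–Li [1, Theorem 1.1] says that sufficiently analytic functions act, through $O_f$, on a sheaf $\mathcal F^{\rm flat}$ of flat Fock-valued sections. Their Theorem 1.2 describes this action on a subspace of each stalk by formal Toeplitz operators.

The difficulty is convergence. The Fock sections contain exponentials $e^{\beta/\hbar}$, so each coefficient of the action is an infinite sum. The proof in [1, §3.2] uses three separate arguments:

1. It inspects the coefficients of $\star_\alpha$ to treat products.
2. It follows the terms of Fedosov's iteration to obtain convergence.
3. It commutes a covariant derivative through iterated covariant derivatives, and estimates the curvature terms, to differentiate the sum.

I know of no other proof. The survey [3] refers to this one. The later paper [4] uses flat sections that are polynomial in the antiholomorphic fibre variables, for which the sums are finite.

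**What is new.** One integral formula, (8) below, replaces all three arguments. It represents the coefficients of $O_f$ as jointly holomorphic functions on an explicit domain. Closure under products, convergence, termwise differentiation and associativity of the action all follow from this. The complete proof of the main theorem is §3.

Section 4 proves the Toeplitz formula. Section 5 shows that the class of functions in [1], read literally, need not be closed under $\star_\alpha$. Our theorem covers that class and the algebra it generates.

**Inputs and credit.** We use the construction of the star product from [2, 5, 6], recalled below, and no lemma of [1]. The coordinates $(z,\partial\rho)$, where $\rho$ is a Kähler potential, are central to Karabegov's work [7]. In [8] he solves a formal recursion for symbols of multiplication operators by conjugating an Euler operator. That is a formal counterpart of our integration along lines. Formula (9) is the usual WKB expansion.

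## 2. Setting and statement

### The star product

We use the normalisation of [1] and sum over repeated indices. Put $g_{i\bar j}=-2\sqrt{-1}\,\omega_{i\bar j}$ and $\omega_\hbar=2\sqrt{-1}\,\omega-\alpha$. In place of the fibre variables $\bar y^j$, we use
$$\eta_i=g_{i\bar j}\bar y^j .$$
The Weyl bundle has fibre $\mathbb C[[y,\eta,\hbar]]$, and its holomorphic part $\mathcal W$ has fibre $\mathbb C[[y,\hbar]]$. The Wick product is
$$
a\star c=\sum_\mu\frac{(-\hbar)^{|\mu|}}{\mu!}\,\partial_y^\mu a\;\partial_\eta^\mu c. \tag{1}
$$
The Levi-Civita connection satisfies $\nabla y^m=-\Gamma^m_{ik}y^k dz^i$ and $\nabla\eta_k=\Gamma^m_{ik}\eta_m dz^i$. Write $\Theta^m_{i\bar jk}=\partial_{\bar j}\Gamma^m_{ik}$ for its curvature.

The Fedosov connection is $D=\nabla+\hbar^{-1}[\gamma,\cdot\,]_\star$, where
$$\gamma=-\eta_i\,dz^i+(y^i+I^i)\,g_{i\bar j}\,d\bar z^j$$
and
$$
g_{i\bar j}I^i=\sum_{k\ge2}\frac{y^{i_1}\cdots y^{i_k}}{k!}\big(\nabla_{i_1}\cdots\nabla_{i_{k-2}}\Theta^m_{i_{k-1}\bar j i_k}\big)\eta_m
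+\sum_{k\ge1}\frac{y^{i_1}\cdots y^{i_k}}{k!}\nabla_{i_1}\cdots\nabla_{i_{k-1}}\alpha_{i_k\bar j}. \tag{2}
$$
Thus
$$
D^{1,0}=dz^i(\nabla_i-\partial_{y^i}),\qquad
D^{0,1}=\bar\partial+g_{i\bar j}\,d\bar z^j\big(-\partial_{\eta_i}+\hbar^{-1}[I^i,\cdot\,]_\star\big). \tag{3}
$$

Two published results define $\star_\alpha$. Neither concerns convergence.

- By [2, Theorems 2.17 and 2.25], $\nabla\gamma+\hbar^{-1}\gamma\star\gamma+\Theta=\omega_\hbar$, where $\Theta=\Theta^m_{i\bar jk}y^k\eta_m\,dz^i\wedge d\bar z^j$. Hence $D^2=0$.
- By Fedosov's theorem ([5], and [6] for the Wick product), each $f\in C^\infty(U)[[\hbar]]$ has a unique lift $O_f$ with $DO_f=0$ and $O_f|_{y=\eta=0}=f$. One sets $O_{f\star_\alpha h}=O_f\star O_h$.

We write $J=\exp(y^i\nabla_i)$. If $D^{1,0}a=0$, then $y^i\partial_{y^i}a=y^i\nabla_i a$, and induction on the degree in $y$ gives
$$a=J(a|_{y=0}). \tag{4}$$

### The Fock sheaf

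A section of the sheaf $\mathcal F=\mathcal F_{X,\alpha}$ of [1] is locally a finite sum of terms
$$\Psi=A\,e^{\beta/\hbar}\otimes\mathsf e .$$
Here the amplitude $A$ and the phase $\beta$ are smooth sections of $\mathcal W$. The exponential is a formal symbol, in which constant summands of $\beta$ are ignored.

The factor $\mathsf e$ is a frame of a formal line bundle. Each local solution $\chi$ of $\partial\bar\partial\chi=-\omega_\hbar+\hbar\,\partial\bar\partial\log\det g$ gives such a frame, with $\nabla\mathsf e=-\hbar^{-1}\partial\chi\otimes\mathsf e$. Changes of frame are independent of $y$. The connection $\nabla$ extends to $\mathcal F[\hbar^{-1}]$ by the Leibniz and chain rules.

A section $a=\sum a_\mu(y,\hbar)\eta^\mu$ that is *polynomial in $\eta$* acts by
$$a\circledast\Psi=\sum_\mu(\hbar\partial_y)^\mu(a_\mu\Psi).$$
For such sections,
$$
(a\star c)\circledast\Psi=a\circledast(c\circledast\Psi),\qquad
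\nabla(a\circledast\Psi)=(\nabla a)\circledast\Psi+a\circledast\nabla\Psi. \tag{5}
$$
The first identity is the composition rule for differential operators with derivatives written on the left. The second holds because $[\nabla,\partial_{y^k}]=\Gamma^m_{ik}dz^i\,\partial_{y^m}$ matches the formula for $\nabla\eta_k$.

Since $\gamma$ is affine in $\eta$, we can define $D_B=\nabla+\hbar^{-1}\gamma\circledast$.

### Analyticity

Assume that $\omega_\hbar$ is real analytic. *K-coordinates* at $x$, due to Bochner, are holomorphic coordinates centred at $x$ in which $g_{i\bar j}=\partial_i\partial_{\bar j}\rho$ with
$$\rho=|z|^2+\sum_{|\mu|,|\nu|\ge2}\rho_{\mu\nu}z^\mu\bar z^\nu .$$
They are unique up to $U(n)$. We complexify analytic germs by replacing $\bar z$ with an independent variable $w$. Then $g(0,w)=g(z,0)=\mathrm{Id}$.

A germ has radius of convergence at least $R$ if its Taylor series in $(z,\bar z)$ converges absolutely for $|z|<R$. For forms and series in $\hbar$, this is required of every coefficient. The following definitions are those of [1].

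- $r(x)\in(0,\infty]$ is the radius of convergence of $\omega_\hbar$ in K-coordinates at $x$.
- $C_X^{\omega_\hbar}[[\hbar]]$ consists of the formal analytic functions with radius at least $r(x)$ at every point $x$.
- $\mathcal F^{\rm flat}$ consists of the $D_B$-flat finite sums whose phases satisfy $|b(x)|<r(x)$ at every point, where $b_i=\partial_{y^i}\beta|_{y=\hbar=0}$.

We impose a weaker condition on functions. Let $\mathcal H_x$ be the ring of analytic germs $u$ at $x$ with the following property in K-coordinates:

> For each $R<r(x)$, there is $\varepsilon>0$ such that $u(z,w)$ extends holomorphically to $\{|z|<\varepsilon,\ |w|<R\}$.

Let $\mathcal A(U)$ consist of the series $\sum\hbar^kf_k$ with $f_k\in\mathcal H_x$ for all $k$ and all $x\in U$. This condition is pointwise, so $\mathcal A$ is a sheaf.

A germ of radius at least $r(x)$ lies in $\mathcal H_x$, because its open polydiscs of convergence cover the compact set $\{z=0,\ |w|\le R\}$. Hence $C_X^{\omega_\hbar}[[\hbar]]\subset\mathcal A$.

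**Theorem A.** *The sheaf $\mathcal A$ is closed under $\star_\alpha$. For $f\in\mathcal A(U)$ and $\Psi\in\mathcal F^{\rm flat}(U)$, the series $O_f\circledast\Psi$, summed by degree in $\eta$, converges coefficientwise in $(y,\hbar)$, locally uniformly with all derivatives. This action makes $\mathcal F^{\rm flat}$ a sheaf of $(\mathcal A,\star_\alpha)$-modules.*

Restricting the action gives [1, Theorem 1.1], with the same sheaf $\mathcal F^{\rm flat}$, the same action and the same radius $r$.

## 3. Proof of Theorem A

Fix $x\in U$, K-coordinates at $x$, and $0<R<r(x)$. Put $\xi_i=\partial_i\rho$.

Give $y$, $\hbar$ and $\eta$ the *weights* $1$, $2$ and $0$. Each weight contains only finitely many monomials $y^\mu\hbar^k$. In this section, a *coefficient* of a section means its coefficient at one of these monomials.

### 3.1. The transport equation

**Lemma.** *Let $f\in\mathcal A(U)$. Near $x$, each coefficient of $O_f$ is the Taylor series in $\eta$ of a holomorphic function of $(z,\xi,\eta)$ on*
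$$\Omega_\varepsilon=\{|z|<\varepsilon,\ \ |\xi|<R,\ \ |\xi+\eta|<R\},$$
*where $\varepsilon>0$ may depend on the coefficient.*

*Proof.* The ring $\mathcal H_x$ is closed under differentiation and contains the entries of $g$ and of each $\alpha_k$. Since $g(0,w)=\mathrm{Id}$, it also contains the entries of $g^{-1}$. Therefore the coefficients of $Jf$ lie in $\mathcal H_x$, and those of $I^i$ lie in $\mathcal H_x[\eta]$.

Moreover, $\xi_i=\int_0^1g_{i\bar j}(z,tw)\,w^j\,dt$ lies in $\mathcal H_x$. The map $(z,w)\mapsto(z,\xi)$ fixes the compact set $\{z=0,\ |w|\le R\}$ pointwise and has invertible differential there. It is therefore a biholomorphism between neighbourhoods of that set. This holds for every $R<r(x)$, so *we may replace $w$ by $\xi$ in the definition of $\mathcal H_x$*.

In the coordinates $(z,\xi)$ we have $\partial_{\bar j}=g_{i\bar j}\partial_{\xi_i}$. By (3) and (4), the equation $DO_f=0$ gives
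$$
(\partial_{\eta_i}-\partial_{\xi_i})O_f=\hbar^{-1}[I^i,O_f]_\star,\qquad O_f|_{\eta=0}=Jf. \tag{6}
$$
This system is triangular. Every term of $I^i$ has weight at least $2$. The term of (1) indexed by $\mu$ adds weight $|\mu|$, and the term $\mu=0$ cancels in a commutator. Hence $\hbar^{-1}[I^i,\cdot\,]_\star$ raises weight by at least $1$.

Let $O_m$, $F_m$ and $Q^i_m$ be the parts of weight $m$ of $O_f$, $Jf$ and $\hbar^{-1}[I^i,O_f]_\star$. Multiplying (6) by $\eta_i$ gives
$$
\eta_i(\partial_{\eta_i}-\partial_{\xi_i})O_m=\eta_iQ_m^i,\qquad O_m|_{\eta=0}=F_m. \tag{7}
$$
Given $F_m$ and $Q_m^i$, these equations have at most one solution among formal series in $\eta$ with smooth coefficients. Indeed, $\eta_i\partial_{\eta_i}$ multiplies the part of degree $\ell$ by $\ell$, while $\eta_i\partial_{\xi_i}$ raises the degree.

We now use induction on $m$. We have $Q_0^i=0$. In general, $Q_m^i$ is a finite $\mathcal H_x[y,\eta,\hbar]$-linear combination of fibre derivatives of $O_0,\dots,O_{m-1}$. So it is holomorphic on some $\Omega_\varepsilon$. Decrease $\varepsilon$ until $F_m$ is holomorphic on $\{|z|<\varepsilon,\ |\xi|<R\}$, and consider
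$$
\boxed{\;F_m(z,\xi+\eta)+\int_0^1\eta_i\,Q^i_m\big(z,\ \xi+(1-t)\eta,\ t\eta\big)\,dt.\;} \tag{8}
$$
The ball $\{|\xi|<R\}$ is convex, so the path of integration stays in $\Omega_\varepsilon$. Thus (8) is holomorphic on $\Omega_\varepsilon$.

In the variables $(z,\xi+\eta,\eta)$, the operator in (7) is the Euler operator in $\eta$. So (8) solves (7), by the fundamental theorem of calculus. By uniqueness, its Taylor series in $\eta$ is $O_m$. ∎

Now let $f,h\in\mathcal A(U)$. By (1), each coefficient of $O_f\star O_h$ is a finite sum of products of coefficients of $O_f$ with $\eta$-derivatives of coefficients of $O_h$. It is therefore holomorphic on some $\Omega_\varepsilon$. Set $y=\eta=0$. Since $x$ and $R<r(x)$ were arbitrary, we get $f\star_\alpha h\in\mathcal A(U)$.

### 3.2. The action

Consider one term $\Psi=Ae^{\beta/\hbar}\otimes\mathsf e$ with $|b(x)|<r(x)$. It need not be flat. Choose radii with $|b(x)|<R'<R<r(x)$.

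Call a section of the Weyl bundle *convergent* if each coefficient is the Taylor series in $\eta$ of a smooth function on $V\times\{|\eta|<R'\}$ that is holomorphic in $\eta$. Here $V$ is a neighbourhood of $x$, which may depend on the coefficient.

Convergent sections are closed under $\star$ and covariant differentiation, and they include the components of $\gamma$. Since $\xi(x)=0$, the Lemma shows that they include $O_f$ for every $f\in\mathcal A(U)$.

The operators $\hbar\partial_{y^i}-b_i$ act on the amplitude $A$ as the commuting operators
$$N_i=\hbar\partial_{y^i}+(\partial_{y^i}\beta-b_i).$$
Each $N_i$ raises weight. If $a$ is polynomial in $\eta$, its Taylor expansion at $\eta=b$ gives
$$
a\circledast\Psi=\Big(\sum_\mu\frac1{\mu!}\,N^\mu\big(\partial_\eta^\mu a|_{\eta=b}\cdot A\big)\Big)\,e^{\beta/\hbar}\otimes\mathsf e. \tag{9}
$$
In each weight this sum is *finite*. Since $|b|<R'$ near $x$, the right side makes sense for every convergent $a$.

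By Cauchy's estimates, the truncations $a^{\le\ell}$ to degree $\ell$ in $\eta$ tend to $a$ coefficientwise, locally uniformly with all derivatives. Hence $a^{\le\ell}\circledast\Psi$ tends to (9) in the same sense. This proves the asserted convergence. The limit is independent of coordinates and frames, because the truncated actions are. It is additive in $A$, and its amplitude depends on $\beta$ only through $\partial_y\beta$. So it is well defined on finite sums.

Each coefficient on either side of (5) involves finitely many derivatives of finitely many coefficients of the inputs. Both identities therefore pass from the truncations to all convergent $a$ and $c$. Applying them to $a$ and $\gamma$ gives
$$
D_B(a\circledast\Psi)=(Da)\circledast\Psi+a\circledast D_B\Psi. \tag{10}
$$

Finally, let $\Psi\in\mathcal F^{\rm flat}(U)$ and $f,h\in\mathcal A(U)$. The preceding argument applies at every $x\in U$. By (10), $O_f\circledast\Psi$ is flat. By (9), it has the same phases as $\Psi$, so it lies in $\mathcal F^{\rm flat}(U)$. By (5),
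$$O_{f\star_\alpha h}\circledast\Psi=(O_f\star O_h)\circledast\Psi=O_f\circledast(O_h\circledast\Psi).$$
The action is $\mathbb C[[\hbar]]$-bilinear and commutes with restriction, and $O_1=1$ acts as the identity. This proves Theorem A. ∎

## 4. The Toeplitz formula

Fix K-coordinates at $x$. Let $\psi=\rho+O(\hbar)$ be the solution of $\partial\bar\partial\psi=-\omega_\hbar$ with $\psi(z,0)=\psi(0,w)=0$. Put
$$\chi=\psi+\hbar\log\det g,\qquad \beta=\chi-J\chi,$$
and let $\mathsf e$ be the frame given by $\chi$. For a germ $s$ of $\mathcal O_X[[\hbar]]$ at $x$, set
$$\Psi_s=Js\cdot e^{\beta/\hbar}\otimes\mathsf e .$$

The prequantum case of [1] is $\alpha=-\hbar\,\partial\bar\partial\log\det g$, where $\chi=\rho$. The phase is printed there with the opposite sign. The flat line fixes the sign: on $\mathbb C$ we have $D_B=d-dz\,\partial_y+\hbar^{-1}(y\,d\bar z-\bar z\,dz)$, which kills $e^{-\bar zy/\hbar}$.

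We recall the formal Toeplitz operators of [9]. On $M=\mathbb C[[z,\bar z,\hbar]]$, define
$$
\langle u,v\rangle=G\big(u\bar v\,e^{\Phi/\hbar}\big),\qquad \Phi=|z|^2-\psi,\qquad
G(u)=e^{\hbar\sum_i\partial_i\partial_{\bar i}}u\,\big|_{z=\bar z=0}.
$$
Here $G$ is the formal Gaussian integral. The pairing is well defined because $\Phi/\hbar$ has positive degree when $\deg z=\deg\bar z=1$ and $\deg\hbar=2$.

Identify $f$ and $s$ with their Taylor series at $x$. Then $T_{f,\Phi}s$ is the element $\tau\in\mathbb C[[z,\hbar]]$ satisfying $\langle fs-\tau,z^\mu\rangle=0$ for all $\mu$. It is unique: if $c\hbar^kz^\mu$ is a nonzero term of lowest degree in $v\in\mathbb C[[z,\hbar]]$, then $\langle v,z^\mu\rangle$ has leading term $c\,\mu!\,\hbar^{k+|\mu|}$.

**Theorem B** (cf. [1, Theorem 1.2]). *Each $\Psi_s$ lies in $\mathcal F^{\rm flat}_x$. For $f\in\mathcal A_x$, we have $O_f\circledast\Psi_s=\Psi_{s'}$, where $s'$ is a germ of $\mathcal O_X[[\hbar]]$ with Taylor series $T_{f,\Phi}s$.*

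*Proof.* **Step 1: some flat Weyl sections.** Iterated $(1,0)$ covariant derivatives on a Kähler manifold are symmetric. Hence $D^{1,0}Ja=0$ whenever $a$ is independent of $y$. Since $D^2=0$, the components of $D^{0,1}Ja$ are also killed by $D^{1,0}$. By (4), $Ja$ is flat exactly when $D^{0,1}Ja|_{y=0}=0$.

For a function $a=s$, this expression is $\bar\partial s$. For $a=p_i+\eta_i$ with $p_i=\partial_i\psi$, formulas (1)–(3) show that it is
$$(\partial_{\bar j}p_i-g_{i\bar j}-\alpha_{i\bar j})\,d\bar z^j=0 .$$
So $O_s=Js$ for holomorphic $s$, and $O_{p_i}=J(p_i+\eta_i)$, as also found in [4]. Formula (1) now gives Karabegov's identities
$$
h\star_\alpha s=hs,\qquad h\star_\alpha p_i=(p_i-\hbar\partial_i)h. \tag{11}
$$
Since $\Gamma(z,0)=0$, the operator $J$ at $x$ is ordinary Taylor expansion in $z$ at $w=0$. Both $p_i(z,0)$ and $\chi(z,0)$ vanish. Therefore
$$
O_s(x)=s(y),\qquad O_{p_i}(x)=\eta_i,\qquad\beta(x)=0. \tag{12}
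$$

**Step 2: $\Psi_s$ lies in $\mathcal F_x^{\rm flat}$.** We have $(y^k\eta_m)\circledast=\hbar(y^k\partial_{y^m}+\delta^k_m)$, and the trace of the curvature is $\partial\bar\partial\log\det g$. Hence $\nabla^2=\hbar^{-1}(\Theta-\omega_\hbar)\circledast$ on $\mathcal F$. The equation for $\gamma$ in §2 then gives $D_B^2=0$.

Write $\hbar D_B\Psi_1=\theta\,\Psi_1$, where $\theta$ is a $\mathcal W$-valued one-form. Its $(1,0)$-part is $D^{1,0}(\beta-\chi)=-D^{1,0}J\chi=0$. Its $(0,1)$-part vanishes at $y=0$, because $\beta$ does and every term of $\gamma^{0,1}$ contains more $y$'s than $\eta$'s. From $D_B^2=0$ and $\theta\wedge\theta=0$ we get $D\theta=0$. By (4), $\theta=0$. Now (10) shows that $\Psi_s=O_s\circledast\Psi_1$ is flat.

Since $b(x)=0$, the bound on the phase holds near $x$ provided $r$ has a positive lower bound there. K-coordinates at a nearby point $z'$ are an affine normalisation of the map $z\mapsto\partial_w\rho(z,\bar z')$. They can be chosen to tend to the identity as $z'\to0$. By the inverse function theorem with parameters, their inverses are defined on a fixed ball. If this ball is small, their complexifications take values in a polydisc where all coefficients of $\omega_\hbar$ converge. This gives the lower bound.

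**Step 3: the action.** By Theorem A and (9), $O_f\circledast\Psi_s$ is flat and equals $A\Psi_1$ for a section $A$ of $\mathcal W$. By (10), $DA=0$. By (4) and Step 1, $A=Js'$ with $s'$ holomorphic. Evaluating at $x$ gives
$$s'(y)=O_f(x)\circledast s(y).$$

Give $z,\hbar,\bar z$ the weights $1,2,0$. The operator $p_i-\hbar\partial_i$ is multiplication by $\bar z^i$ plus an operator that raises weight. Dividing by the $\bar z^i$, one weight at a time, we can therefore write
$$
fs=\tau+\sum_i(p_i-\hbar\partial_i)h_i,\qquad \tau\in\mathbb C[[z,\hbar]],\quad h_i\in M. \tag{13}
$$
We show that $\tau$ equals both $T_{f,\Phi}s$ and $s'$.

First, Gaussian integration by parts says that $G\circ(\bar z^i-\hbar\partial_i)=0$. Thus
$$\big\langle(p_i-\hbar\partial_i)h_i,\ z^\mu\big\rangle=G\Big((\bar z^i-\hbar\partial_i)\big(h_i\bar z^\mu e^{\Phi/\hbar}\big)\Big)=0,$$
and so $\tau=T_{f,\Phi}s$.

Second, by (11), equation (13) reads $f\star_\alpha s=\tau+\sum_i h_i\star_\alpha p_i$. Each Taylor coefficient of $O_h(x)$ depends on a finite jet of $h$. So $h\mapsto O_h(x)$ is an algebra homomorphism on $(M,\star_\alpha)$. Applying it and using (12), we obtain
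$$O_f(x)\star s(y)=\tau(y)+\sum_iO_{h_i}(x)\star\eta_i .$$
Let both sides act on $1\in\mathbb C[[y,\hbar]]$, where all sums converge $\hbar$-adically. Since $\eta_i\circledast1=0$, we get $s'(y)=\tau(y)$. ∎

## 5. Why the class of functions must be enlarged

It is asserted in [1, §3.2] that $C_X^{\omega_\hbar}[[\hbar]]$ is closed under $\star_\alpha$. With the usual meaning of radius of convergence this can fail, because $g^{-1}$ can have a smaller radius than $g$.

Take $X=\mathbb C$, $\alpha=0$ and $\rho=|z|^2+|z|^4/4$. Then $g=1+|z|^2$ and $r(0)=\infty$. At a point $x\neq0$, a K-coordinate $\zeta$ is given by
$$(1+\bar xz)^2=g(x)^2+2\bar x\,g(x)^{1/2}\zeta .$$
The series $z(\zeta)$ has radius $|\zeta_*|$, where $\zeta_*$ is the zero of the right side. In the coordinate $\zeta$, the metric coefficient is
$$g(x)\,\frac{1+|z|^2}{|1+\bar xz|^2},$$
which blows up as $\zeta\to\zeta_*$. Hence $r(x)\le|\zeta_*|$. So both $z$ and $\bar z$ are global sections of $C_X^{\omega_\hbar}[[\hbar]]$. However,
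$$z\star_0\bar z=|z|^2-\frac{\hbar}{1+|z|^2}+O(\hbar^2),$$
and the coefficient of $\hbar$ has radius $1<r(0)$ at the origin.

Theorem 1.1 of [1] should therefore be read as a statement about the sheaf of algebras generated by $C_X^{\omega_\hbar}[[\hbar]]$. That sheaf is contained in $\mathcal A$, so Theorem A proves it.
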